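\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=17cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Exp}[1]{\operatorname{e}^{#1}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathscr S}
\newcommand{\gen}{\mathsf g}
\newcommand{\PJ}{\mathsf P}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The multicomponent 2D Toda hierarchy:\\
existence of the dispersionless limit in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every holomorphic solution of the universal Whitham hierarchy, of any genus and with any number
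of punctures, is shown to be locally the dispersionless limit of exact solutions of the
multi-component KP hierarchy. For $2N$ punctures these are solutions of the $N$-component 2D Toda
hierarchy. Away from the theta divisor their wave functions have complete asymptotic expansions,
valid for times of order $1/\epsilon$, with a modulated finite-gap leading term. In genus zero
this proves that the quasi-classical ansatz is realized by exact solutions, with an arbitrary
holomorphic solution of the Whitham hierarchy as leading phase. A converse statement is also given.
\end{abstract}

\section{Introduction}

In \cite{mm} Ma\~nas and Mart\'{\i}nez Alonso studied the dispersionless limit of the
multi-component 2D Toda hierarchy \cite{ut,mma}, starting from the factorization problem
$g=W^{-1}\bar W$. They proved that each row $(\Psi_a)$ of the wave functions satisfies scalar
linear systems and that, \emph{if} the row has the quasi-classical form
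\begin{equation}\label{ansatz}
\Psi_a=\exp\big(\epsilon^{-1}\Ss_a+\Ss_{a,1}+\epsilon\,\Ss_{a,2}+\cdots\big)
\end{equation}
in the slow variables, then the phases $\Ss_a$ solve the genus zero Whitham hierarchy of
Krichever \cite{kr94}. Takasaki and Takebe \cite{tt07} had reached the same conclusion for the
tau function of the multi-component KP hierarchy; see \cite{sz} for a recent account. In higher
genus the Whitham equations arise as conditions on the slow modulation of finite-gap solutions
\cite{ffm,kr88}. These derivations presuppose an asymptotic form. They do not tell us which
solutions of the Whitham hierarchy are actually limits of solutions of the dispersive hierarchy.

The answers known to us are of two kinds. The first kind consists of formal power series in
$\epsilon$. They were constructed in genus zero for the one-component KP and Toda hierarchies in
\cite{tt09,tt11,nz}. In higher genus the non-perturbative topological recursion provides formal
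deformations of finite-gap solutions, whose KP integrability was conjectured in \cite{be} and
proved in \cite{abdks}. The second kind consists of true asymptotic results for particular
reductions and classes of data, such as the KdV equation \cite{ll,dvz}, the Toda chain \cite{dm},
and wave trains of coupled nonlinear Schr\"odinger equations \cite{bks}.

Here we answer the question for all holomorphic solutions, locally in the slow variables, with no
restriction on the genus or on the number of components. Given such a solution we construct, for
each small $\epsilon>0$, an \emph{exact} solution of the dispersive hierarchy. Theorem
\ref{main} gives the asymptotic expansion of its wave functions to all orders, on a domain of slow
variables which does not depend on $\epsilon$. The leading term is the finite-gap wave function of
the modulated curve. In genus zero the expansion is \eqref{ansatz}.

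Our analysis encodes the Whitham solution in one canonical transformation for each puncture. The
rank two form that we use for this is Krichever's \cite{kr94}, and the description by canonical
transformations follows the twistor construction of \cite{tt95,ttt}. Formal quantizations of such
transformations appear in \cite{tt09,tt11,adkmv}. We quantize them with a cut-off at frequency
$c/\epsilon$, which gives invertible operators acting on the Segal--Wilson Grassmannian. The
cut-off produces exponentially small errors, and these are shown to beat the exponential growth
of the operators. This last principle comes from analytic semiclassical analysis \cite{sj,ge}.

The result has three limitations. It needs holomorphic data. It is local, and an example in
\S\ref{zero} shows that it fails on general domains. Finally, we do not claim that reductions or
string equations of the Whitham solution hold exactly for the dispersive solution.

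The rest of \S1 fixes the notation and recalls how planes of the Grassmannian produce solutions.
In \S2 we find the canonical transformations and quantize them. In \S3 we prove the main theorem
and a converse, and then specialize to genus zero. Appendix A collects some facts on Whitham
hierarchies and Appendix B contains the proof of the basic estimate.

\subsection{Reminder}

Let $\mathcal S$ be a finite set with a distinguished element $1$. The independent variables are
charges $\bs=(s_a)\in\Z^{\mathcal S}$ with $\sum_a s_a=0$, and times $\bt=(t_{ja})$, $j\geq1$,
$a\in\mathcal S$, of which finitely many are nonzero. We put $\partial_{ja}=\partial/\partial t_{ja}$.
The vectors $e_a$ form the standard basis of $\C^{\mathcal S}$, and $\mathsf T_{ab}$ is the shift
$\bs\mapsto\bs+e_a-e_b$.

For the Toda hierarchy $\mathcal S=\{1,\dots,N\}\cup\{\bar1,\dots,\bar N\}$. As in \cite{mm},
$\Lambda$ is the shift of a variable $n\in\Z$, and the dressing operators are
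\begin{align*}
W&=(\mathbb I_N+\varphi_1\Lambda^{-1}+\cdots)\sum_kE_{kk}\Lambda^{s_k}\Exp{\sum_jt_{jk}\Lambda^j},&
\bar W&=(\bar\varphi_0+\bar\varphi_1\Lambda+\cdots)\sum_kE_{kk}\Lambda^{-s_{\bar k}}
\Exp{\sum_jt_{j\bar k}\Lambda^{-j}},
\end{align*}
with $\bar\varphi_0$ invertible. The subscripts $+$ and $-$ select the non-negative and the
negative powers of $\Lambda$. The hierarchy is the system
\begin{equation}\label{toda}
\partial_{ja}W=B_{ja}W,\qquad \partial_{ja}\bar W=B_{ja}\bar W,\qquad
(\mathsf T_{ab}W)W^{-1}=(\mathsf T_{ab}\bar W)\bar W^{-1},
\end{equation}
where $B_{jk}=(WE_{kk}\Lambda^jW^{-1})_+$ and $B_{j\bar k}=(\bar WE_{kk}\Lambda^{-j}\bar W^{-1})_-$.
These are the equations that the factorization problem yields. We take them as the definition of a
solution, so that no meaning has to be given to the product $W^{-1}\bar W$.

Fix $R>0$ and let $\Hh=\Hh_+\oplus\Hh_-$ be the space of $\C^{\mathcal S}$-valued $L^2$ functions on
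$|z|=R$, split into non-negative and negative powers of $z$. The Grassmannian $\Gr$ consists of the
closed subspaces, called \emph{planes}, whose projection to $\Hh_+$ is Fredholm of index zero and
whose projection to $\Hh_-$ is compact \cite{sw}. A plane which meets $\Hh_-$ trivially is
complementary to $\Hh_-$. The set $\Gr$ is preserved by invertible finite rank perturbations of the
identity. It is also preserved by componentwise multiplication by nowhere vanishing analytic
functions whose winding numbers add up to zero.

\subsection{Wave functions}

Let $V\in\Gr$ and $\gamma_a=z^{s_a}\exp\sum_jt_{ja}z^j$. Whenever $\gamma^{-1}V$ is complementary to
$\Hh_-$, there are unique elements $\Psi^{(b)}\in V$, $b\in\mathcal S$, such that
\begin{equation}\label{wave}
\Psi^{(b)}_a(\bs,\bt,z)=\gamma_a\big(\delta_{ab}+O(z^{-1})\big).
\end{equation}
They are the wave functions of the $|\mathcal S|$-component KP hierarchy \cite{sw,kvl}. We call $V$
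\emph{nondegenerate} if for every $\bs$ this happens for some $\bt$. The wave functions are then
meromorphic in $\bt$ for every $\bs$. The next statement is the known embedding of the Toda
hierarchy in the $2N$-component KP hierarchy \cite{ut,tz}, in the present conventions.

\begin{pro}\label{pro:toda}
Let $V$ be nondegenerate and $\bs_n=\bs+n\sum_k(e_k-e_{\bar k})$. The matrices
\[
\psi_{lk}(n,z)=\Psi^{(l)}_k(\bs_n,\bt,z),\qquad
\bar\psi_{lk}(n,z)=z^{-1}\Psi^{(l)}_{\bar k}(\bs_n,\bt,z^{-1})
\]
are of the form $\psi=Wz^n$, $\bar\psi=\bar Wz^n$, where $(W,\bar W)$ solves \eqref{toda}.
\end{pro}
\begin{proof}
The form of $W$ and $\bar W$ follows from \eqref{wave}. A row vector annihilating $\bar\varphi_0(n)$
would give an element of $V\cap\gamma(\bs_{n+1},\bt)\Hh_-$, so $\bar\varphi_0$ is invertible for
generic $\bt$. Let $\partial$ be $\partial_{ja}$ or $\mathsf T_{ab}$, and put $X=(\partial W)W^{-1}$
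and $\bar X=(\partial\bar W)\bar W^{-1}$. The operator $B=X_++\bar X_-$ has finitely many terms, and
it equals $B_{ja}$ when $\partial=\partial_{ja}$. Hence the rows of
\[
\partial\psi-B\psi=(X_--\bar X_-)\psi,\qquad \partial\bar\psi-B\bar\psi=(\bar X_+-X_+)\bar\psi
\]
represent elements of $V$. The right hand sides show that these elements lie in
$\gamma(\bs_n,\bt)\Hh_-$. They therefore vanish, and $X=B=\bar X$.
\end{proof}

From now on $\mathcal S$ is arbitrary.

\section{Quantization of the Whitham hierarchies}

Let $\Gamma$ be a compact Riemann surface of genus $\gen\geq0$, with punctures $P_a$,
$a\in\mathcal S$, and local coordinates $z_a^{-1}$. Choose $R,\kappa>0$ so that the discs
$|z_a|\geq R\Exp{-5\kappa}$ are embedded and disjoint, and set
\[
\A_j=\{z:\ |\log|z/R||\leq j\kappa\},\qquad
\Gamma^{(j)}=\Gamma\setminus\textstyle\bigcup_a\{|z_a|>R\Exp{j\kappa}\}.
\]
Holomorphic on a compact set will mean holomorphic in a neighbourhood of it. We describe a
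holomorphic family of curves $\Gamma_T$ with $\Gamma_0=\Gamma$ by gluing functions $\zeta_a(T,z)$,
holomorphic for small $T$ and $z\in\A_5$, with $\zeta_a(0,z)=z$. The point $z$ of the $a$-th disc is
glued to the point of $\Gamma^{(5)}$ where $z_a=\zeta_a(T,z)$, and $z^{-1}$ is the local coordinate
of $\Gamma_T$ at $P_a$. This is no restriction (Appendix A).

Fix canonical cycles $\mathfrak a_i,\mathfrak b_i$ away from the discs. Each slow variable $T_A$
has an associated meromorphic differential $\d\Omega_A$ on $\Gamma_T$:
\begin{enumerate}
\item for $T_A=t_{ja}$, its only singularity is $\d z^j$ at $P_a$;
\item for $T_A=s_a$, $a\neq1$, its only singularities are $\d\log z$ at $P_a$ and $-\d\log z$ at $P_1$;
\item for $T_A=\eta_i$, $1\leq i\leq\gen$, it is holomorphic, with $\mathfrak a_k$-periods
$2\pi\ii\,\delta_{ik}$.
\end{enumerate}
In the first two cases the $\mathfrak a$-periods vanish. Multivalued objects are expanded at each
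$P_a$ on one fixed branch, and $\Omega_A$ has no constant term at $P_1$. We let
$T=(s,t,\eta)$ run over a finite set $I$ of these variables, set the others to zero, and put
$s_1=-\sum_{a\neq1}s_a$.

\begin{definition}\label{def:whitham}
The family $\Gamma_T$ is a holomorphic solution of the Whitham hierarchy if there are functions
$\Ss_a(T,z)$, and $\Pi_{\mathfrak c}(T)$ for each loop $\mathfrak c$ of $\Gamma^{(5)}$, such that
\begin{equation}\label{hj}
\partial_A\Ss_a(T,z)=\Omega_A(T,z)\quad\text{near }P_a,\qquad
\partial_A\Pi_{\mathfrak c}=\oint_{\mathfrak c}\d\Omega_A,\qquad A\in I.
\end{equation}
It has no base points if the $\d\Omega_A$, $A\in I$, have no common zero on $\Gamma\setminus\{P_a\}$.
A solution of the whole hierarchy is a compatible system of solutions for all finite $I$, with the
same $R$ and $\kappa$.
\end{definition}

For $\gen=0$ these are the Hamilton--Jacobi equations of \cite{mm}. A solution of the whole
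hierarchy has no base points once $I$ is large enough (Appendix A). We normalize $\Ss_a$ and $\Pi$
to vanish at $T=0$. Then $\Pi_{\mathfrak a_i}=2\pi\ii\,\eta_i$, the value of $\Pi$ on the circle
$|z_a|=R$ is $2\pi\ii\,s_a$, and
\begin{equation}\label{phase}
\Ss_a=\sum_jt_{ja}z^j+s_a\log z+\phi_a(T)-\sum_{j\geq1}v_{ja}(T)\frac{z^{-j}}j,\qquad\phi_1=0.
\end{equation}

We also need the planes of the finite-gap solutions. Fix a square root of the canonical bundle of
$\Gamma$ and trivializations $\sqrt{\d z_a}$, and extend them to $\Gamma_T$ by continuity. Given a
character $\rho:\pi_1(\Gamma)\to\C^*$, consider the holomorphic half-differentials with multipliers
$\rho$ on the complement in $\Gamma_T$ of the discs $|z|\geq R$. Writing them as $u_a\sqrt{\d z}$,
their $L^2$ boundary values $(u_a)$ form a space $V(T,\rho)$. Since $z^{-1}\sqrt{\d z}$ is regular and
nonzero at $P_a$, the intersection $V(T,\rho)\cap\Hh_-$ is the space of global sections of a line
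bundle of degree $\gen-1$. By the Riemann--Roch theorem $V(T,\rho)\in\Gr$ \cite{sw}.

We call $(T,\rho)$ \emph{regular} if this bundle has no sections, that is, if it lies off the theta
divisor. For $\gen=0$ there is only the trivial character and every $T$ is regular. If $(T,\rho)$
is regular and $q$ is an entire $\C^{\mathcal S}$-valued function, we denote by $u_0[q](T,\rho)$ the
unique element of $V(T,\rho)\cap(q+\Hh_-)$. In particular, $u_0[e_b]$ is the Szeg\H o kernel of the
bundle with its pole at $P_b$, suitably normalized; it is a quotient of theta functions divided by
the prime form \cite{fay}.

\subsection{Canonical transformations}

The following result replaces the moving curve by the fixed surface $\Gamma^{(5)}$ together with
Hamiltonians that do not depend on $T$.

\begin{pro}\label{pro:canonical}
For a solution without base points, the gluing functions can be chosen so that the following holds
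for small $T$.
\begin{enumerate}
\item There is a holomorphic function $\Sigma(P,T)$ on the universal cover of $\Gamma^{(5)}$, with
additive periods $\Pi(T)$ and $\Sigma(P,0)=0$. We write $\Sigma_a$ for its expression in the
coordinate $z_a$ of $\Gamma$.
\item There are functions $h_a(\lambda,z,y)=\sum_{k\geq2}h_{ak}(\lambda,z)y^k$, holomorphic on
$[0,1]\times\A_5\times\{0\}$ and independent of $T$, such that the solution of
\begin{equation}\label{hjl}
\partial_\lambda\Ss_a^\lambda=h_a(\lambda,z,\partial_z\Ss_a^\lambda),\qquad\Ss_a^0=\Sigma_a,
\end{equation}
satisfies $\Ss_a^1=\Ss_a$.
\item The flow of $\dot z=-\partial_yh_a(\lambda,z,\partial_z\Ss_a^\lambda)$ from $\lambda=0$ to
$\lambda=1$ takes $\zeta_a(T,z)$ to $z$.
\end{enumerate}
\end{pro}
\begin{proof}
Put $\theta=\sum_A\Omega_A\,\d T_A$ and $\omega=\d\theta$. Continuation along $\mathfrak c$ adds
$\d\Pi_{\mathfrak c}$ to $\theta$, so $\omega$ is single valued on $\Gamma^{(5)}\times\{T\}$, $T$ small.
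Over the $a$-th annulus, in the coordinates $(z,T)$ and with $y_a=\partial_z\Ss_a$, we have
\begin{equation}\label{darboux}
\d\Ss_a=\theta+y_a\,\d z,\qquad\omega=\d z\wedge\d y_a.
\end{equation}
By analytic continuation $\omega\wedge\omega=0$ everywhere. As there are no base points, $\omega$ has
no zeros for small $T$. Thus $\omega$ is closed of rank two. Its kernel defines a foliation of
codimension two, and $\omega$ is the pull-back of its restriction to a transversal under the
projection along the leaves.

Take a nowhere vanishing holomorphic differential $\alpha$ on $\Gamma^{(5)}$, and holomorphic
functions $\xi_A$ with $\sum_A\xi_A\,\d\Omega_A|_{T=0}=\alpha$. They exist because on an open Riemann
surface line bundles are trivial, and functions without common zeros generate the unit ideal. On the
surface of points $(P,T)=(P,u\,\xi(P))$, with $u\in\C$ small, we find
$\omega=w(P,u)\,\alpha\wedge\d u$ with $w(P,0)=1$. So this surface is a transversal. The map
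\[
(P,u)\mapsto\Big(\int_0^uw(P,u')\,\d u'\Big)\,\alpha(P)
\]
identifies it with a neighbourhood of the zero section of $T^*\Gamma^{(5)}$, and takes $\omega$ to
$-\d\vartheta$, where $\vartheta$ is the Liouville form. Projection along the leaves now gives a map
$\iota(P,T)\in T^*\Gamma$ with $\iota^*\d\vartheta=-\omega$, which is the zero section at $T=0$.

The base point of the covector $\iota(P,T)$ depends on $P$ through a map close to the identity. We
use it as a new trivialization of the family, which changes the $\zeta_a$ but not the curves. Then
$\iota(P,T)$ lies over $P$. The form $\theta+\iota^*\vartheta$ is closed and restricts to zero on
$T=0$, so it equals $\d\Sigma$ with $\Sigma(P,0)=0$. The period of $\Sigma$ along $\mathfrak c$ has
differential $\d\Pi_{\mathfrak c}$ and vanishes at $T=0$. This proves (1).

Over the annulus $\iota=(\zeta_a,\Sigma_a'(\zeta_a))$. By \eqref{darboux} the functions $z,y_a$ are
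constant on the leaves, so that
\[
(z,y_a)=\Phi_a\big(\zeta_a,\Sigma_a'(\zeta_a)\big).
\]
Here $\Phi_a=(Z,Y)$ is holomorphic near $\A_5\times\{0\}$, is independent of $T$, preserves
$\d z\wedge\d y$, and fixes every point $(z,0)$. Consequently $\partial_yY(z,0)=1$, and the canonical
transformations
\[
\Phi_a^\lambda(z,y)=\big(Z(z,\lambda y),\ \lambda^{-1}Y(z,\lambda y)\big)
\]
depend holomorphically on $\lambda$ and join the identity to $\Phi_a$. Their generating vector field
is symplectic and vanishes on $y=0$. It is therefore given by $\dot z=-\partial_yh_a$,
$\dot y=\partial_zh_a$, with a single valued Hamiltonian $h_a=O(y^2)$.

For small $T$ we solve \eqref{hjl} by characteristics. The graph of $\partial_z\Ss^\lambda_a$ is the
image of that of $\Sigma_a'$ under $\Phi_a^\lambda$, which proves (3). Moreover
$\Ss_a^1(z)=\Sigma_a(\zeta_a)+G_a\circ\iota$, where $G_a$ is the integral of $h_a-y\,\partial_yh_a$
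along the trajectory. This function vanishes on $y=0$ and satisfies
$\d G_a=\Phi_a^*(y\,\d z)-y\,\d z$. On the other hand
\[
\d(\Ss_a-\Sigma)=y_a\,\d z-\Sigma_a'\,\d\zeta_a=\d(G_a\circ\iota).
\]
All three functions vanish at $T=0$, and so $\Ss_a^1=\Ss_a$.
\end{proof}

Notice that $\Ss_a^\lambda-s_a\log z$ is single valued on $\A_5$ and is $O(|T|)$.

\subsection{Dispersive solutions}

Let $c>0$ be a small constant, to be fixed in Appendix B. Put $J=\lfloor c/\epsilon\rfloor$, and let
$\PJ$ be the projection of Laurent series on the powers $z^n$ with $|n|\leq J$. We quantize $h_a$ by
\begin{equation}\label{quant}
\hat h_a(\lambda)=\sum_{k=1}^Jh_{ak}^\epsilon\,(\epsilon\partial_z)^k\,\PJ,\qquad
h_{ak}^\epsilon=h_{ak}+\frac{\epsilon(k+1)}2\,\partial_zh_{a,k+1},\qquad h_{a1}=0.
\end{equation}
These operators act componentwise on $\Hh$ and have finite rank. For $\nu\in\C$ let $G$ be the value
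at $\lambda=1$ of the solution of
\[
\epsilon\,\partial_\lambda G(\lambda)=\nu\,\hat h(\lambda)\,G(\lambda),\qquad G(0)=1.
\]
Then $G$ is invertible and $G-1=(G-1)\PJ$. The range of $G-1$ consists of functions holomorphic on
$\A_5$. Given any character $\rho_0$, we define
\begin{equation}\label{plane}
V_\epsilon:=G\,V(0,\rho_0)\in\Gr.
\end{equation}

\begin{pro}\label{pro:generic}
For each $\epsilon$ the plane $V_\epsilon$ is nondegenerate for all but countably many $\nu$.
\end{pro}
\begin{proof}
Fix $\bs$. The plane $\gamma^{-1}V(0,\rho_0)$ belongs to a line bundle of degree $\gen-1$ whose class
sweeps out the Jacobian as $\bt$ varies. Choose $\bt$ so that the class lies off the theta divisor.
The maps $\operatorname{pr}_+\gamma^{-1}G:V(0,\rho_0)\to\Hh_+$ then form an entire family, in $\nu$, of
Fredholm operators of index zero, which is invertible at $\nu=0$. Hence it is invertible outside a
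discrete set. There are countably many $\bs$.
\end{proof}

We fix such a value with $|\nu-1|\leq\Exp{-1/\epsilon}$. Then $V_\epsilon$ defines an exact solution
on the whole lattice of charges.

Call $T$ \emph{admissible} if $s\in\epsilon\Z^{\mathcal S}$. In that case $\Exp{\Ss_a^\lambda/\epsilon}$
is single valued on $\A_5$, and $\Exp{-\Pi/\epsilon}$ is a character of $\pi_1(\Gamma)$. By
Proposition \ref{pro:canonical}(1),
\begin{equation}\label{conj}
\Exp{-\Ss/\epsilon}V_\epsilon=U\,V(0,\rho),\qquad
U:=\Exp{-\Ss/\epsilon}\,G\,\Exp{\Sigma/\epsilon},\qquad\rho:=\rho_0\Exp{-\Pi(T)/\epsilon}.
\end{equation}
The factors of $U$ may be exponentially large. The key fact is that $U$ is close to the operator
\[
(U_0f)_a(z)=f_a(\zeta_a(T,z))\sqrt{\partial_z\zeta_a(T,z)},
\]
which expresses a half-differential on $\Gamma^{(5)}$ in the local coordinates of $\Gamma_T$. We
denote by $|f|_j$ the maximum of the $|f_a|$ on the circle $|z|=R\Exp{j\kappa}$.

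\begin{pro}\label{pro:wkb}
There are $c,\delta>0$ and differential operators $\mathcal D_k$, with $\mathcal D_0=1$ and with
coefficients independent of $\epsilon$ and holomorphic for $|T|<\delta$, $z\in\A_5$, such that
\[
\Big|Uf-\sum_{k<m}\epsilon^k\mathcal D_kU_0f\Big|_j\leq C_m\epsilon^m\max_{|j'-j|\leq1}|f|_{j'},
\qquad|U^{-1}f|_j\leq C_0\max_{|j'-j|\leq1}|f|_{j'}.
\]
This holds for all $m\geq0$, small $\epsilon$, admissible $|T|<\delta$, real $j$ with $|j|\leq3$, and
$f$ holomorphic on the annulus which appears on the right. The constant $c$ depends only on $R$,
$\kappa$ and the $h_a$.
\end{pro}
\begin{proof}
See Appendix B.
\end{proof}

\section{The dispersionless limit}

The estimates of Proposition \ref{pro:wkb} lose some width of the annulus. The loss is recovered
because the unknowns of our problem extend holomorphically to opposite sides of the circle.

\begin{pro}\label{pro:apriori}
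Let $\mathcal Z$ be a compact set of regular pairs with $|T|<\delta$. There is $C$ with the following
property for all small $\epsilon$. If $(T,\rho)\in\mathcal Z$, $T$ is admissible, and
\[
Uf=u+r,\qquad f\in V(0,\rho),\quad u\in\Hh_-,\quad r\text{ holomorphic on }\A_3,
\]
then $f$ and $u$ are holomorphic on $\A_3$, and $|u|_{-1}\leq C\max_{\A_3}|r|$.
\end{pro}
\begin{proof}
Since the range of $G-1$ is holomorphic on $\A_5$, the function $\Exp{(\Sigma-\Ss)/\epsilon}f-u$ is
holomorphic on $\A_3$. As $f$ extends inwards and $u$ outwards, both extend to $\A_3$.

Suppose the estimate fails. Then there is a sequence with $\epsilon\to0$,
$(T,\rho)\to(T_*,\rho_*)\in\mathcal Z$, $|u|_{-1}=1$ and $\max_{\A_3}|r|\to0$. By the maximum principle
$|u|_j\leq1$ for $j\geq-1$. Proposition \ref{pro:wkb}, applied to $f=U^{-1}(u+r)$, shows that $|f|_2$
is bounded.

Let $\omega_\rho$ be the holomorphic differential on $\Gamma$ whose periods have real parts
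$\log|\rho|$, and let $\alpha$ be a nowhere vanishing differential on $\Gamma^{(5)}$. The holomorphic
function $(f^2/\alpha)\exp(-2\int\omega_\rho)$ has single valued modulus. By the maximum principle,
$f$ is therefore bounded on compact subsets of the universal cover of $\Gamma^{(2)}$. Proposition
\ref{pro:wkb}, applied to $u=Uf-r$, now shows that $|u|_{-2}$ is bounded.

By Montel's theorem we may assume that $f\to f_*$ in the interior of $\Gamma^{(2)}$, and that
$u\to u_*$ in $|z|>R\Exp{-2\kappa}$. Then $|u_*|_{-1}=1$. Proposition \ref{pro:wkb} with $m=1$, $j=0$
gives $U_0f_*=u_*$. Thus $u_*$ is a nonzero element of $V(T_*,\rho_*)\cap\Hh_-$, which contradicts
regularity.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\Gamma_T$ be a holomorphic solution of the Whitham hierarchy without base points, of any genus
and with any number of punctures, and let $\rho_0$ be any character. There exist $\delta>0$,
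nondegenerate planes $V_\epsilon$, and functions $u_k[q](T,\rho)\in\Hh_-$, $k\geq1$, holomorphic on the
set of regular pairs with $|T|<\delta$, with the following property.

Let $\mathcal Z$ be a compact set of such pairs and let $\epsilon$ be small enough. Suppose that $T$ is
admissible and that $(T,\rho)\in\mathcal Z$, where $\rho=\rho_0\Exp{-\Pi(T)/\epsilon}$. Then
$\Exp{-\Ss(T)/\epsilon}V_\epsilon$ is complementary to $\Hh_-$, and its element $u^\epsilon[q]$ in
$q+\Hh_-$ satisfies, for every $m$,
\begin{equation}\label{expansion}
u^\epsilon[q]=\sum_{k=0}^{m-1}\epsilon^ku_k[q](T,\rho)+O(\epsilon^m).
\end{equation}
The error is uniform on $\mathcal Z$, in $|z|\geq R\Exp{-\kappa}$, and for $q$ in a locally bounded set
of entire functions. In particular, the wave functions of $V_\epsilon$ exist at
$(s/\epsilon,t/\epsilon)$, and
\begin{equation}\label{psi}
\Psi_a^{(b)}\Big(\frac s\epsilon,\frac t\epsilon,z\Big)=
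\exp\Big(\frac{\Ss_a(T,z)-\phi_b(T)}\epsilon\Big)
\Big(\sum_{k=0}^{m-1}\epsilon^ku_k[e_b]_a(T,\rho,z)+O(\epsilon^m)\Big).
\end{equation}
For a solution of the whole hierarchy no condition on base points is needed, and one family
$V_\epsilon$ serves for all finite sets of times, with $\delta$ depending on the set.
\end{theorem}
\begin{proof}
Take the planes \eqref{plane}. By \eqref{conj} and Proposition \ref{pro:apriori} with $r=0$, the plane
$\Exp{-\Ss/\epsilon}V_\epsilon$ meets $\Hh_-$ trivially. So it is complementary to $\Hh_-$, and
$u^\epsilon[q]=Uf$ for some $f\in V(0,\rho)$.

For $r$ holomorphic on $\A_5$, the equation $U_0f=u+r$ with $u\in\Hh_-$ is an additive Cousin problem
on $\Gamma_T$, for a line bundle with $H^0=H^1=0$. Its unique solution is the Cauchy integral of $r$
with the Szeg\H o kernel, and it depends holomorphically on regular $(T,\rho)$. Both $u$ and $U_0f$
are again holomorphic on $\A_5$. We can therefore define $f_k$ and $u_k$ recursively by
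\[
U_0f_0=u_0[q],\qquad U_0f_k=u_k-\sum_{i=1}^k\mathcal D_iU_0f_{k-i},\quad u_k\in\Hh_-\quad(k\geq1).
\]
For small $\delta$ the $f_k$ belong to $V(0,\rho)$ and are bounded on $\A_4$, uniformly on
$\mathcal Z$ and in $q$. Proposition \ref{pro:wkb} gives
\[
U\Big(f-\sum_{k<m}\epsilon^kf_k\Big)=\Big(u^\epsilon[q]-\sum_{k<m}\epsilon^ku_k\Big)+r,\qquad
\max_{\A_3}|r|=O(\epsilon^m).
\]
For $m\geq1$ the bracket on the right lies in $\Hh_-$, and Proposition \ref{pro:apriori} yields
\eqref{expansion}.

By \eqref{phase}, $\Exp{\Ss/\epsilon}$ is the product of $\gamma(s/\epsilon,t/\epsilon)$ and a
multiplier which preserves $\Hh_-$ and has the values $\Exp{\phi_a/\epsilon}$ at infinity. Hence
$\Psi^{(b)}=\Exp{(\Ss-\phi_b)/\epsilon}u^\epsilon[e_b]$, which is \eqref{psi}.

For a solution of the whole hierarchy, fix a finite set $I$ without base points. For every larger set
we may use the same transversal in the proof of Proposition \ref{pro:canonical}. Then $\Phi_a$, $h_a$
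and $c$ do not change, and neither does $V_\epsilon$.
\end{proof}

By Proposition \ref{pro:toda}, for $|\mathcal S|=2N$ the theorem describes exact solutions of the
$N$-component 2D Toda hierarchy. Since the expansions are uniform on complex discs of radius
$O(\epsilon)$ in $t$, they may be differentiated with respect to the fast times. For $|\mathcal S|=1$
one obtains a justification of the averaging method of \cite{kr88} for the KP equation, for
holomorphic modulations without base points.

When $\gen>0$, the requirement that $\rho$ stay in a compact set means that
$\re\Pi(T)=O(\epsilon)$. The $\eta_i$ are not times of the dispersive hierarchy, and they can be used
to meet this requirement.

\begin{pro}
Suppose that $I$ contains $\eta_1,\dots,\eta_\gen$. For all small complex $t$ and real $s$ there is a
unique small real $\eta(s,t)$ with $\re\Pi=0$. With this choice, \eqref{psi} holds at all small
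admissible $(s,t)$ for which $\rho$ lies outside a fixed, arbitrarily small, neighbourhood of the
theta divisor.
\end{pro}
\begin{proof}
For real $s$ and $\eta$ only the equations $\re\Pi_{\mathfrak b_i}=0$ remain. The matrix
$\partial\Pi_{\mathfrak b_i}/\partial\eta_k$ is $2\pi\ii$ times the period matrix, so its real part is
negative definite and the implicit function theorem applies. Then $|\rho|=|\rho_0|$, and $\rho$ stays
in a compact torus.
\end{proof}

\subsection{Hamilton--Jacobi equations}

The Whitham equations are also necessary for a limit of this kind. This is the direction treated in
\cite{mm} for $\gen=0$ and in \cite{kr88} by averaging. We give a version which matches Theorem
\ref{main}. Let $\Gamma_T$ be any holomorphic family. Let $\Ss_a$ be holomorphic functions of the
form \eqref{phase}, and let $\Pi(T)$ be a holomorphic system of periods with the values
$2\pi\ii\,\eta_i$ on $\mathfrak a_i$ and $2\pi\ii\,s_a$ on the circles $|z_a|=R$.

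\begin{pro}\label{pro:converse}
Suppose that for each $\rho_0$ there are planes $V_\epsilon$ for which the conclusion of Theorem
\ref{main} holds in the weak form $u^\epsilon[q]=u_0[q]+o(1)$. Let $\re\Pi(T)=0$, and let $v$ be a
vector with integer $s$-components. Then the functions $\exp\partial_v\Ss_a(T,z)$ are the expansions
of a single nowhere vanishing holomorphic function on $\Gamma_T\setminus\{P_a\}$ with multipliers
$\exp\partial_v\Pi(T)$.
\end{pro}
\begin{proof}
Choose admissible $T_\epsilon=T+O(\epsilon)$. Along a sequence, $\rho_0\Exp{-\Pi(T_\epsilon)/\epsilon}$
tends to a character $\rho$. For generic $\rho_0$, both $\rho$ and
$\rho_\pm=\rho\Exp{\mp\partial_v\Pi}$ are regular. The vector
\[
w_\epsilon=\Exp{(\Ss(T_\epsilon+\epsilon v)-\Ss(T_\epsilon))/\epsilon}\,
u^\epsilon[q](T_\epsilon+\epsilon v)
\]
belongs to $\Exp{-\Ss(T_\epsilon)/\epsilon}V_\epsilon$. It converges to
$w=\Exp{\partial_v\Ss}u_0[q](T,\rho_+)$, locally uniformly in $R\leq|z|<\infty$. Its entire part
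$q_\epsilon$ converges locally uniformly, and $w_\epsilon=u^\epsilon[q_\epsilon](T_\epsilon)$. Hence
$w\in V(T,\rho)$.

So $\Exp{\partial_v\Ss}=w/u_0[q]$ continues meromorphically to $\Gamma_T\setminus\{P_a\}$, with
multipliers $\rho/\rho_+$. It has no poles, because by the Riemann--Roch theorem the $u_0[q]$ have no
common zero there. Replacing $v$ by $-v$ shows that it has no zeros.
\end{proof}

The logarithm of this function is an abelian integral with the singularities prescribed by $v$. For
the variables $t$ and $\eta$ we may rescale $v$ continuously, and we obtain exactly \eqref{hj} at the
point $T$. For the charges the periods and constants are determined up to integer multiples of
$2\pi\ii$, an ambiguity which is invisible at admissible points.

\subsection{The zero genus case}\label{zero}

Let $\gen=0$, and let $I$ contain $x=t_{11}$. Then $p=\Omega_{11}$ is a global coordinate, so there
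are no base points, and there is no theta divisor. Recall that a plane has a tau function, entire in
$\bt$, such that \cite{sw,kvl}
\begin{equation}\label{sato}
\Psi_a^{(b)}=\pm\gamma_az^{\delta_{ab}-1}\,
\frac{\tau(\bs+e_b-e_a,\bt-[z^{-1}]_a)}{\tau(\bs,\bt)}.
\end{equation}
Here $[z^{-1}]_a$ shifts $t_{ja}$ by $z^{-j}/j$, and the sign is $+$ for $a=b$. The free energy $F$ of
the Whitham solution \cite{kr94,tt07}, normalized by $F(0)=0$, satisfies
$\d\re F=\re\big(\sum v_{ja}\,\d t_{ja}-\sum\phi_a\,\d s_a\big)$ for real $s$.

\begin{theorem}
Every holomorphic solution of genus zero, with $x\in I$, is the dispersionless limit of exact
solutions in the sense of \eqref{ansatz}. More precisely, uniformly for admissible $T$ in a fixed ball
and for $|z|\geq R$, there is an asymptotic expansion
\[
\Psi_a^{(1)}\Big(\frac s\epsilon,\frac t\epsilon,z\Big)\sim
\exp\Big(\frac{\Ss_a}\epsilon+\frac12\log\partial_x\partial_z\Ss_a+\epsilon\,\Ss_{a,2}+\cdots\Big).
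\]
If $I$ contains with each $t_{ja}$ all the $t_{ia}$ with $i<j$, then also
\[
\epsilon^2\log\big|\tau(s/\epsilon,t/\epsilon)/\tau(0,0)\big|=\re F(T)+O(\epsilon).
\]
\end{theorem}
\begin{proof}
The half-differential $\sqrt{\d p}$ has a simple pole at $P_1$ and no other poles or zeros. Since
$p=\partial_x\Ss_a$ near $P_a$, we get $u_0[e_1]_a=(\partial_x\partial_z\Ss_a)^{1/2}$. After
multiplication by $z^{1-\delta_{a1}}$, this function has no zeros in the closed disc, and the
corrections in \eqref{psi} remain holomorphic there. So we may take logarithms.

By \eqref{psi}, the coefficient of $z^{-j}$ in $\log(\Psi_a^{(a)}/\gamma_a)$ is
$-v_{ja}/(j\epsilon)+O(1)$. By \eqref{sato} it is $-j^{-1}\partial_{ja}\log\tau$ plus a combination of
derivatives of $\log\tau$, of order at least two, in the fast times $t_{ia}$ with $i<j$. Induction on
$j$ and Cauchy's inequalities in the slow variables show that the latter are $O(1)$. Hence
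$\partial_{ja}\log\tau=v_{ja}/\epsilon+O(1)$.

The leading coefficient of $\Psi_a^{(1)}$ gives in the same way
\[
\log|\tau(\bs+e_1-e_a,\bt)/\tau(\bs,\bt)|=\re\phi_a/\epsilon+O(1).
\]
It remains to sum over $O(1/\epsilon)$ lattice steps and to integrate over a path of length
$O(1/\epsilon)$ in the fast times.
\end{proof}

\paragraph{The result cannot hold on arbitrary domains}
Take one puncture, the single time $x$, and
\[
\Ss=xz+\frac{x}{(x-1)z}.
\]
This is a holomorphic solution near the circle $|x-1|=1$, with $p=z-(x-1)^{-2}z^{-1}$. If \eqref{psi}
held along the whole circle, then \eqref{sato} would give
$\epsilon^2\partial_x\log\tau(x/\epsilon)\to-x/(x-1)$ there. By the argument principle, the entire
function $\tau$ would have a negative number of zeros inside the circle.

\section*{Appendix A: Whitham hierarchies in arbitrary genus}

\paragraph{Families of curves}
A holomorphic family of open Riemann surfaces is trivial in a neighbourhood of any compact subset of
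one fibre \cite{av}. Applied to $\Gamma^{(5)}$, this shows that every holomorphic family of curves with
punctures and local coordinates is given near $T=0$ by gluing functions as in \S2.

\paragraph{The equations}
The first equation in \eqref{hj} gives $\omega\wedge\omega=0$ for
$\omega=\sum_A\d\Omega_A\wedge\d T_A$, which is the form of the hierarchy in \cite{kr94}. The second
one is trivial for $\gen=0$, and it follows from the first as soon as $|I|\geq3$. Indeed, continuation
along $\mathfrak c$ adds to $\omega$ the form
$\beta=\d\sum_A\big(\oint_{\mathfrak c}\d\Omega_A\big)\d T_A$, and $\omega\wedge\omega=0$ on every branch.
Contract $2\omega\wedge\beta+\beta\wedge\beta=0$ with a vector tangent to the curve. As the
$\d\Omega_A$ are linearly independent, we get $\d T_A\wedge\beta=0$ for all $A$, and so $\beta=0$.

\paragraph{Base points}
The $\d\Omega_A$ of the whole hierarchy span all the meromorphic differentials with poles only at the
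punctures. By the Riemann--Roch theorem they have no common zero on $\Gamma\setminus\{P_a\}$. Each of
them has finitely many zeros, so some finite subset has no common zero either.

\paragraph{Normalization}
The equations are invariant under translations of $T$, and they determine $\Ss_a$ up to a function of
$z$. A term $\Ss_a(0,z)$ holomorphic in the disc is restored in \eqref{psi} by multiplying
$V_\epsilon$ by $\Exp{\Ss(0,z)/\epsilon}$.

\section*{Appendix B: Proof of Proposition \ref{pro:wkb}}

We work with one component and omit the index $a$. Put $R'=R\Exp{j\kappa}$ and $\sigma=\kappa/3$. For
$f=\sum f_nz^n$ and $0\leq\mu\leq2\sigma$ define
\[
\|f\|_\mu=\sum_n|f_n|\,R'^{\,n}\Exp{\mu|n|}.
\]
These are Banach algebra norms, and
\[
|f|_j\leq\|f\|_0,\qquad\|f\|_{2\sigma}\leq C\max_{|j'-j|\leq1}|f|_{j'},\qquad
\|\partial_zf\|_{\mu'}\leq\frac C{\mu-\mu'}\|f\|_\mu\quad(\mu'<\mu).
\]
Constants written $C$ depend only on $R$, $\kappa$ and $h$. Let $\delta_0$ bound $|s|$ and
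$|\Ss^\lambda-s\log z|$ on $\A_5$; it is $O(\delta)$. We take $c$ small, then $\delta_0\leq c$ small,
and then $\epsilon\leq c$ small. With $y=\partial_z\Ss^\lambda$ we have
\[
\|h_1^\epsilon\|_{2\sigma}\leq C\epsilon,\qquad\|h_k^\epsilon\|_{2\sigma}\leq C^k,\qquad
\|y\|_{2\sigma}\leq C\delta_0,\qquad
\|\Exp{\pm\Ss^\lambda/\epsilon}\|_{2\sigma}\leq\Exp{C\delta_0/\epsilon}.
\]

\paragraph{Step 1: a rough bound}
For $k,|n|\leq J$ we have $\|(\epsilon\partial_z)^kz^n\|_0\leq(Cc)^k\|z^n\|_0$. Because $h=O(y^2)$, the
operator $\hat h$ has norm at most $Cc^2$ for $\|\cdot\|_0$. So the propagator of
$\epsilon\,\partial_\lambda w=\nu\hat hw$, between any two points of $[0,1]$, has norm at most
$\Exp{Cc^2/\epsilon}$.

\paragraph{Step 2: the cut-off}
Let $\hat h^\circ$ be the operator \eqref{quant} without the factor $\PJ$. For $|n|>J$,
\[
\|\hat h^\circ z^n\|_0\leq\sum_{k=1}^J(C\epsilon|n|)^k\|z^n\|_0\leq J\Exp{Cc|n|}\|z^n\|_0.
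\]
If $Cc\leq\sigma/4$, it follows that
\begin{equation}\label{cut}
\|(\hat h^\circ-\hat h)w\|_0\leq J\Exp{-\sigma J/4}\|w\|_{\sigma/2}.
\end{equation}

\paragraph{Step 3: the conjugated operator}
Put $Y=\epsilon\partial_z+y$ and
\[
B=\epsilon^{-1}\big(\Exp{-\Ss^\lambda/\epsilon}\hat h^\circ\Exp{\Ss^\lambda/\epsilon}-h(\lambda,z,y)\big)
=\epsilon^{-1}\Big(\sum_{k=1}^Jh_k^\epsilon Y^k-h(\lambda,z,y)\Big).
\]
Expand $z^{-n}Y^kz^n=\big(y+\epsilon(\partial_z+n/z)\big)^k1$ into words, and lower $\mu$ by $\sigma/k$ at
each derivative. A word with $i$ factors $\epsilon(\partial_z+n/z)$ then has $\|\cdot\|_\sigma$-norm at
most $(C\epsilon(k+|n|))^i(C\delta_0)^{k-i}$. For $k,|n|\leq J$, the words with $i\geq m$ contribute in
total at most
\begin{equation}\label{words}
\binom km\big(C\epsilon(k+|n|)\big)^m(Cc)^{k-m}.
\end{equation}
Now write
\[
\epsilon B=h_1^\epsilon Y+\sum_{k=2}^Jh_k^\epsilon(Y^k-y^k)
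+\Big(\sum_{k=2}^Jh_k^\epsilon y^k-h(\lambda,z,y)\Big).
\]
The first and last terms contribute at most $C\epsilon$ to $\|z^{-n}\epsilon Bz^n\|_\sigma$. By
\eqref{words} with $m=1$, the middle one contributes at most $C\epsilon c(1+|n|)$. Hence
\begin{equation}\label{B1}
\|z^{-n}Bz^n\|_\sigma\leq C(1+c|n|),\qquad|n|\leq J.
\end{equation}
Collecting powers of $\epsilon$ and using \eqref{words} for the remainder, we get in the same way
\begin{equation}\label{B2}
B=\sum_{i<m}\epsilon^iB_i+\epsilon^mB^{(m)},\qquad
\|z^{-n}B^{(m)}z^n\|_\sigma\leq C_m(1+|n|)^{m+1},\quad|n|\leq J.
\end{equation}
In the definition of $B_i$ we let $k$ run to infinity, which adds exponentially small terms to the
remainder. Thus $B_i$ is a differential operator of order at most $i+1$, with holomorphic coefficients
independent of $\epsilon$. The correction term in \eqref{quant} was chosen so that
\[
B_0=b\,\partial_z+\tfrac12\,\partial_zb,\qquad b(\lambda,z)=(\partial_yh)(\lambda,z,y(\lambda,z)).
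\]

\paragraph{Step 4: an energy estimate}
Consider the finite system $\partial_\lambda v=\PJ(Bv+r)$ with $v=\PJ v$. Put
$\mu(\lambda)=\sigma-\lambda\sigma/4$. By \eqref{B1}, the upper right derivative of
$\|v\|_{\mu(\lambda)}$ is at most
\[
\sum_n|v_n|R'^{\,n}\Exp{\mu|n|}\big(C+Cc|n|-\sigma|n|/4\big)+\|r\|_\sigma.
\]
For $Cc\leq\sigma/4$ this gives
\begin{equation}\label{energy}
\|v(\lambda)\|_{3\sigma/4}\leq C\big(\|v(0)\|_\sigma+\max_\lambda\|r\|_\sigma\big).
\end{equation}

\paragraph{Step 5: comparison with the exact evolution}
Let $v$ be the solution with $r=0$ and $v(0)=\PJ f$, and put $w=\Exp{\Ss^\lambda/\epsilon}v$. By
\eqref{hjl},
\[
\epsilon\,\partial_\lambda w-\nu\hat hw=-\epsilon\Exp{\Ss^\lambda/\epsilon}(1-\PJ)Bv
+(\hat h^\circ-\hat h)w+(1-\nu)\hat hw.
\]
We may assume $\sigma c\leq1$. By \eqref{cut}, \eqref{B1}, \eqref{energy} and the choice of $\nu$, the
right hand side has $\|\cdot\|_0$-norm at most $CJ\Exp{C\delta_0/\epsilon-\sigma J/4}\|f\|_\sigma$. The
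same bound holds for $w(0)-\Exp{\Sigma/\epsilon}f$. Duhamel's formula and Step 1 give
\[
\|Uf-v(1)\|_0\leq C\epsilon^{-2}
\exp\Big(\frac{C\delta_0+Cc^2-\sigma c/4}\epsilon\Big)\|f\|_\sigma.
\]
Fix $c$ so that $Cc\leq\sigma/16$, and then $\delta$ so that $C\delta_0\leq\sigma c/16$. The right hand
side is now exponentially small, and \eqref{energy} proves the case $m=0$. The operator $U^{-1}$ has
the same form as $U$, with $\Ss^\lambda$ and $h(\lambda)$ replaced by $\Ss^{1-\lambda}$ and
$-h(1-\lambda)$. So the bound for $U^{-1}$ follows as well.

\paragraph{Step 6: the expansion}
Solve the transport equations
\[
\partial_\lambda v_k=\sum_{i=0}^kB_iv_{k-i},\qquad v_0(0)=f,\qquad v_k(0)=0\quad(k\geq1).
\]
The first one says that $v_0\sqrt{\d z}$ is carried by the flow of $\dot z=-b$. By Proposition
\ref{pro:canonical}(3), $v_0(1)=U_0f$. Conjugation by this flow takes differential operators to
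differential operators. Variation of constants therefore gives $v_k(1)=\mathcal D_kU_0f$, with
$\mathcal D_k$ as in the statement.

The flow moves points by $O(\delta_0)$. Hence, for small $\delta$,
$\|v_k(\lambda)\|_{2\sigma}\leq C_k\max_{|j'-j|\leq1}|f|_{j'}$. Let
$\tilde v=\PJ\sum_{k<m}\epsilon^kv_k$. By \eqref{B2}, $\partial_\lambda\tilde v=\PJ(B\tilde v+r)$ with
\[
r=\sum_{i+k<m}\epsilon^{i+k}B_i(1-\PJ)v_k-\epsilon^m\sum_{k<m}B^{(m-k)}\PJ v_k.
\]
In the norm $\|\cdot\|_\sigma$ the first sum is exponentially small and the second term is
$O(\epsilon^m)$. Since $\tilde v(0)=v(0)$, estimate \eqref{energy} gives
$\|v(1)-\tilde v(1)\|_0=O(\epsilon^m)$. The terms $(1-\PJ)v_k(1)$ are exponentially small. All these
bounds are proportional to $\max_{|j'-j|\leq1}|f|_{j'}$, and together with Step 5 they prove the
proposition. \qed

\end{document}
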